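\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ps}{{\mathbf{P}_{\Sigma}}}
\newcommand{\psx}{{\mathbf{P}_{\Sigma_X}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bZ}{\bar Z}
\newcommand{\bo}{\bar\omega}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[The cohomology ring of semiample hypersurfaces]
{The cohomology ring of semiample hypersurfaces and the logarithmic Gauss map}
\author{Claude}
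\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mavlyutov's description of the cohomology ring of a
semiample nondegenerate hypersurface in a complete simplicial toric variety.
The logarithmic Gauss map reduces the contribution of one face of the Newton
polytope, with its cup product, to Bott's formula and Serre duality on a
projective space. The faces are then put together by a cup product with supports.
\end{abstract}

\maketitle

\tableofcontents

This paper gives a new proof of the main theorem of A.~Mavlyutov's article
\cite[Theorem~2.11]{m3}. That theorem describes the Hodge decomposition and the
cup product for any semiample nondegenerate hypersurface $X$ in a complete
simplicial toric variety. The cohomology consists of the classes restricted from
the ambient space and of one summand for each face of the Newton polytope. Each
such summand is the tensor product of a module of toric divisor classes and a
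part of the Jacobian ring of the face. We prove the whole statement, including
all five multiplication rules. The hypersurface need not be big or connected, and
the toric variety need not be smooth or projective. Two misprints in the original
statement are corrected (Remark~\ref{r:mis}).

The subject begins with P.~Griffiths \cite{g}, who expressed the primitive
cohomology of a smooth projective hypersurface through its Jacobian ring; the cup
product was found in \cite{cg}. V.~Batyrev \cite{b}, building on \cite{dk},
treated hypersurfaces in tori, and \cite{bc} treated ample hypersurfaces in
simplicial toric varieties. The proof in \cite{m3} starts from these results, from
the residue and cup product calculations for big and nef hypersurfaces in
\cite{m1}, and from the splitting into toric and residue parts in \cite{m2}. It
goes on to construct \v{C}ech representatives of residues on every orbit closure,
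to find their relations and products by two inductions, and to multiply their
Gysin images. We know of no other proof of the ring statement. It is quoted in
\cite{bm}, and the related additive decomposition in \cite{bo}, proved with
intersection cohomology of fans, concerns a Koszul complex for dual reflexive
cones.

Two observations replace these calculations. First, for a single face, the
logarithmic Gauss map pulls the universal quotient bundle of a projective space
back to the logarithmic cotangent bundle, and it pushes the ideal sheaf of the
boundary forward to a sum of line bundles. Every class we need is therefore a
polynomial times a fixed class from the projective space, and to multiply classes
is to multiply polynomials. Second, the classes on $X$ attached to a face can be
defined as cup products with supports. They are then multiplicative by
construction, and classes attached to different faces have disjoint supports.

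No theorem about the cohomology of toric hypersurfaces from the papers above is
used. Our inputs are basic toric geometry, general Hodge theory, Bott's formula,
and the commutative algebra of \cite{c}, which is already needed to define the
products in the statement. Several ideas are borrowed. The induction over strata
in Proposition~\ref{p:span} and the final use of Poincar\'e duality follow
\cite{m2,m3}. Proposition~\ref{p:face} is a form of results in \cite{b,m1,m3},
with a different proof in positive dimension. The logarithmic Gauss map comes from
\cite{k}. Exterior powers of the conormal sequence are used to compute Hodge
components in \cite{dk,gr}, and a finite map to projective space is used to
compute toric residues in \cite{c}. Proving that an intersection form is
nondegenerate by placing it in primitive cohomology is a device familiar from
\cite{dm}.

The plan is as follows. Section~\ref{s:rev} fixes the notation and states the
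general facts we use. Section~\ref{s:face} treats one face.
Section~\ref{s:ring} assembles the faces and ends with the main result,
Theorem~\ref{t:main}.

\section{A review of semiample hypersurfaces and Hodge theory.}\label{s:rev}

For toric varieties we refer to \cite{cls}. Cohomology has complex coefficients.
The notation is essentially that of \cite{m3}:\\
$M$ and $N$ are dual lattices of rank $d$.\\
$\Sigma$ is a complete simplicial fan in $N_{\mathbb R}$, with toric variety $\ps$.\\
$\rho_1,\dots,\rho_n$ are its rays, with primitive generators $e_k$ and divisors $D_k$.\\
$\mathbf T_\gamma$ and $V(\gamma)$ are the orbit of a cone $\gamma$ and its closure.\\
$\C[D]=\C[D_1,\dots,D_n]$, and $D_\gamma=\prod_{\rho_k\subset\gamma}D_k$ for $\gamma\in\Sigma$.\\
$S=\C[x_1,\dots,x_n]$ is the homogeneous coordinate ring, and $\beta_0=\deg(x_1\cdots x_n)$.\\
$\beta=[\sum b_kD_k]$ is a semiample class, that is, Cartier and globally generated.\\
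$\Delta=\{m\in M_{\mathbb R}:\langle m,e_k\rangle+b_k\ge0\text{ for all }k\}$ is its
lattice polytope, and $i=\dim\Delta$.\\
$\Sigma_X$ is the normal fan of $\Delta$, lying in an $i$-dimensional quotient of $N_{\mathbb R}$.\\
$\tilde\pi$ is the quotient map, and $\pi:\ps\to\psx$ is the induced morphism.\\
$\Gamma_\sigma\subset\Delta$ is the face of $\sigma\in\Sigma_X$, of dimension
$i(\sigma)=i-\dim\sigma$.\\
$x^\sigma=\prod_{\tilde\pi(\rho_k)\not\subset\sigma}x_k$, and
$\beta_1^\sigma=\beta_0-\deg x^\sigma$.

The ring $H^*(\ps)$ satisfies Poincar\'e duality. It is the quotient of $\C[D]$ by
the ideal $P(\Sigma)+SR(\Sigma)$ of linear and Stanley--Reisner relations, and it
is spanned by the classes $[V(\gamma)]=\mult(\gamma)D_\gamma$.

Let $X\subset\ps$ be the hypersurface defined by $f\in S_\beta$; it is called
\emph{$i$-semiample}. We assume that it is \emph{nondegenerate}, that is,
transversal to all orbits, and that $i\ge1$, since otherwise it is empty. The same
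section defines an ample hypersurface $Y\subset\psx$ with $X=\pi^{-1}(Y)$. For
$\gamma\in\Sigma$ and $\sigma\in\Sigma_X$ put
\[
X_\gamma=X\cap V(\gamma),\quad Z_\gamma=X\cap\mathbf T_\gamma,\quad
Y_\sigma=Y\cap V(\sigma),\quad Z_\sigma=Y\cap\mathbf T_\sigma,
\]
and let $\varphi_\gamma:X_\gamma\to X$ be the inclusion. We say that $\gamma$
\emph{lies over} $\sigma$ if $\tilde\pi(\inte\gamma)\subset\inte\sigma$, where
$\inte$ is the relative interior. In this case
$\mathbf T_\gamma\to\mathbf T_\sigma$ is a split surjection of tori, so
\begin{equation}\label{e:str}
Z_\gamma\cong Z_\sigma\times(\C^*)^j,\qquad j=d-\dim\gamma-i(\sigma).
\end{equation}
In particular, $Y$ is nondegenerate. By transversality, $X_\gamma$ has only finite
quotient singularities, so it is a rational homology manifold.

We use the classical Hodge--Riemann relations, the strictness of morphisms of
mixed Hodge structures, and the following facts from Deligne's theory
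(\cite[\S3.2]{d2}, \cite[\S8.2]{d3}; see also \cite[Chapters~4--6]{ps}).

\begin{itemize}
\item[(H1)] For a complete variety which is a rational homology manifold, $H^k$ is
pure of weight $k$ and Poincar\'e duality holds. The Gysin map of a codimension
$c$ inclusion of such varieties has type $(c,c)$.
\item[(H2)] If $V'\to V$ is a surjection of complete varieties, possibly
reducible, then the kernel of $H^k(V)\to H^k(V')$ lies in $W_{k-1}$.
\item[(H3)] If $Z$ is smooth, with a smooth compactification $\bZ$, then $H^k(Z)$
has weights $\ge k$ and $W_kH^k(Z)$ is the image of $H^k(\bZ)$. Dually, $H^k_c(Z)$
has weights $\le k$ and $\gr^W_kH_c^k(Z)$ embeds in $H^k(\bZ)$.
\item[(H4)] If, moreover, $\bZ$ is projective and $E=\bZ\setminus Z$ is a simple
normal crossing divisor, then the $(p,q)$ component of the image of
$H_c^{p+q}(Z)\to H^{p+q}(\bZ)$ is the image of
$H^q(\bZ,\Omega^p_{\bZ}(\log E)(-E))\to H^q(\bZ,\Omega_{\bZ}^p)$. This is the dual
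form of $\gr_F^pH^{p+q}(Z)=H^q(\bZ,\Omega^p_{\bZ}(\log E))$.
\end{itemize}

They have the following well-known consequence.

\begin{lem}\label{l:gys}
The kernel of $H^*(X_\gamma)\to H^*(Z_\gamma)$ is spanned by the Gysin images of
the spaces $H^*(X_\delta)$ with $\delta\supsetneq\gamma$.
\end{lem}

\begin{proof}
These images lie in the kernel. Let $h\in H^k(X_\gamma)$ be orthogonal to all of
them. Then $h$ restricts to zero on every $X_\delta$. By (H2), its restriction to
$X_\gamma\setminus Z_\gamma=\bigcup X_\delta$ lies in $W_{k-1}$, so this
restriction vanishes by purity and strictness. Thus $h$ comes from
$H^k_c(Z_\gamma)$ and is orthogonal to the kernel. Now apply Poincar\'e duality.
\end{proof}

\section{The cohomology attached to one face.}\label{s:face}

Throughout this section $\sigma\in\Sigma_X$ is fixed, $\Gamma=\Gamma_\sigma$, and
$\nu=i(\sigma)-1$. We first write the algebraic objects of the theorem in torus
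coordinates, and then relate them to the $\nu$-dimensional variety $Z_\sigma$.

\begin{defn}\cite{m3}
Let $J_0^\sigma(f)\subset S$ be generated by all $x_k\,\partial f/\partial x_k$
and by the $x_k$ with $\tilde\pi(\rho_k)\subset\sigma$. Set
$R_1^\sigma(f)=S/(J_0^\sigma(f):x^\sigma)$. We abbreviate
\[
\cR^\sigma_l=R_1^\sigma(f)_{l\beta-\beta_0+\beta_1^\sigma},\qquad
\cR^\sigma=\bigoplus_l\cR_l^\sigma .
\]
\end{defn}

Translate $\Delta$ so that $0$ is a vertex of $\Gamma$. A basis
$m_1,\dots,m_{\nu+1}$ of $M\cap\mathbb R\Gamma$ gives coordinates
$t_1,\dots,t_{\nu+1}$ on $\mathbf T_\sigma$. Let $B=\bigoplus_{l\ge0}B_l$, where
$B_l$ has the basis $t_0^lt^m$, $m\in l\Gamma\cap M$, so that
$V(\sigma)=\operatorname{Proj}B$. Let $I\subset B$ be the ideal spanned by the
monomials with $l>0$ and $m\in\inte(l\Gamma)$. Denote by $F_0\in B_1$ the part of
$f$ supported on $\Gamma$, and put
\[
\theta_j=t_j\frac{\partial}{\partial t_j},\qquad F_j=\theta_jF_0,\qquad
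\cH=\det(\theta_jF_k)_{0\le j,k\le\nu+1}.
\]
We write $FB$ and $FI$ for $\sum_{j\ge0}F_jB$ and $\sum_{j\ge0} F_jI$.

The function $\langle m,e_k\rangle+b_k$ vanishes identically on $\Gamma$ exactly
when $\tilde\pi(\rho_k)\subset\sigma$. Hence
$t_0^lt^m\mapsto\prod_kx_k^{\langle m,e_k\rangle+lb_k}$ identifies $B_l$ with the
degree $l\beta$ part of $S/\langle x_k:\tilde\pi(\rho_k)\subset\sigma\rangle$, and
$I_l$ with the multiples of $x^\sigma$ in it. On $B$ we have
\begin{equation}\label{e:der}
x_k\frac{\partial}{\partial x_k}=b_k\theta_0+\sum_{j\ge1}\langle m_j,e_k\rangle\theta_j .
\end{equation}
Since $\Delta$ is not a point, the vectors $(b_k,e_k)$ span
$\mathbb R\oplus N_{\mathbb R}$, so these operators have the same span as
$\theta_0,\dots,\theta_{\nu+1}$. Therefore $g\mapsto x^\sigma g$ gives an
identification
\begin{equation}\label{e:R}
\cR^\sigma=I/(I\cap FB).
\end{equation}
If $\Gamma$ is a vertex, then $Z_\sigma$ is empty, $I=F_0B$ and $\cR^\sigma=0$.
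Assume from now on that $\nu\ge0$.

By nondegeneracy, $F_0,\dots,F_{\nu+1}$ have no common zero on $V(\sigma)$. The
ring $B$ is Cohen--Macaulay with canonical module $I$, by theorems of Hochster and
of Danilov and Stanley. This gives the next statement, except for the role of
$\cH$, which is the nonvanishing of Cox's toric Jacobian.

\begin{pr}\label{p:cox} \cite[\S3 and Proposition~5.3]{c}
The ideal $I$ is a free module of finite rank over the polynomial ring
$\C[F_0,\dots,F_{\nu+1}]$. It has a homogeneous basis $\{a_\mu\}$ consisting of
$\cH\in I_{\nu+2}$ and of elements of degrees between $1$ and $\nu+1$. For every
$l$, multiplication is a perfect pairing
\[
(B/FB)_l\times(I/FI)_{\nu+2-l}\to(I/FI)_{\nu+2}=\C\cH .
\]
\end{pr}

For homogeneous $a,b\in I$, define $\langle a,b\rangle\in\C$ by
\begin{equation}\label{e:res}
ab\equiv\langle a,b\rangle\cH\pmod{FI}
\end{equation}
if $\deg a+\deg b=\nu+2$, and put $\langle a,b\rangle=0$ otherwise. By
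Proposition~\ref{p:cox}, the radical of this form is $I\cap FB$. So it induces a
\emph{nondegenerate} form on $\cR^\sigma$, and $\cR_l^\sigma=0$ unless
$1\le l\le\nu+1$. We also have
\begin{equation}\label{e:one}
I_1\cap FB=0,\quad\text{that is,}\quad\cR_1^\sigma=I_1 .
\end{equation}
Indeed, a linear combination of the $F_j$ is obtained by multiplying the
coefficients of $F_0$ by the values of an affine function on $\Gamma$. The
coefficients at the vertices are nonzero. If the combination lies in $I_1$, the
function vanishes at all vertices, and so it is zero.

If $\nu=0$, then for $a,b\in I_1$ there are unique $p(a,b),p'(a,b)\in I_1$ with
\begin{equation}\label{e:p}
ab=\langle a,b\rangle\cH+p(a,b)F_1+p'(a,b)F_0 .
\end{equation}

\begin{defn}\label{d:res}
If $g,h\in\cR^\sigma$ correspond to $a,b$ under (\ref{e:R}), put
$\res^\sigma(gh)=\langle a,b\rangle$. If $\nu=0$, let
$p_\sigma(gh)\in\cR_1^\sigma$ be the element corresponding to $p(a,b)$.
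\end{defn}

\begin{rem}
These are the maps of \cite[Section~2]{m3}. There $\res^\sigma$ is normalized so
that $x^\sigma gh-\res^\sigma(gh)J_\sigma\in J_0^\sigma(f)$. Here
$x^\sigma J_\sigma$ is the Hessian of $f$ with respect to $\nu+2$ independent
operators (\ref{e:der}), divided by the squared determinant of their coefficients.
Thus $x^\sigma J_\sigma=\cH$, and multiplying by $x^\sigma$ gives (\ref{e:res}).
For $\nu=0$, the element $p_\sigma(gh)$ is obtained by dividing the same
difference, modulo $f$, by $x_s(\partial f/\partial x_s)/\langle m_1,e_s\rangle$.
This divisor is $F_1$ modulo $F_0$, which gives (\ref{e:p}).
\end{rem}

Let $y\in H^2(Y_\sigma)$ be the restriction of the ample class $[Y]$. If
$\nu\ge1$, fix any constants
\begin{equation}\label{e:c}
c_0^\sigma,\dots,c^\sigma_\nu\in\C^*\quad\text{with}\quad
c^\sigma_{\nu-r}=(-1)^\nu c^\sigma_r .
\end{equation}
A class in $H^*_c(Z_\sigma)$ and its image in $H^*(Y_\sigma)$ will be denoted by
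the same symbol.

\begin{pr}\label{p:face}
There is a linear map $\omega:\cR^\sigma\to H_c^\nu(Z_\sigma)$ such that, for
$a\in\cR^\sigma_{r+1}$ and $b\in\cR^\sigma$:

{\rm(i)} the class of $\omega(a)$ in $\gr^W_\nu H^\nu_c(Z_\sigma)$ has type $(\nu-r,r)$;

{\rm(ii)} $\bigoplus_kW_kH^k(Z_\sigma)$ is spanned by $1$ and the image of
$\omega(\cR^\sigma)$;

{\rm(iii)} $\int_{Y_\sigma}\omega(a)=0$;

{\rm(iv)} in $H^*(Y_\sigma)$,
\[
\omega(a)\omega(b)=
\begin{cases}
c^\sigma_r\langle a,b\rangle\,y^\nu&\text{if }\nu\ge1,\\
-\langle a,b\rangle+\omega(p(a,b))&\text{if }\nu=0.
\end{cases}
\]
\end{pr}

\begin{proof}
First let $\nu=0$. We may take $\Gamma=[0,l]$, so that $Y_\sigma=Z_\sigma$ is the
set of the $l$ simple roots of $F_0$. For $a\in I_1$, let $\omega(a)$ be the
function $a/F_1$ on this set. Its values are the residues of $a\,dt_1/(t_1F_0)$.
This form is regular at $0$ and $\infty$, so the values sum to zero, which is
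(iii). The space $I_1$ has dimension $l-1$, and a nonzero element of it has at
most $l-2$ roots in $\C^*$. So $\omega$ is injective, and (ii) follows. Finally,
$\cH=F_0\,\theta_1F_1-F_1^2$ equals $-F_1^2$ on $Z_\sigma$, and (iv) is
(\ref{e:p}) divided by $F_1^2$. Part (i) is trivial.

Now let $\nu\ge1$. Take a smooth projective toric resolution
$\mathbf Q\to V(\sigma)$ with boundary divisor $\partial\mathbf Q$, and let $\cL$
be the pull-back of $\cO(Y)$. The hypersurface $\bZ=\{F_0=0\}\subset\mathbf Q$ is
transversal to the orbits, as in (\ref{e:str}). It is thus a smooth
compactification of $Z_\sigma$ with simple normal crossing boundary
$E=\bZ\cap\partial\mathbf Q$. Let $H_!^k=\bigoplus H_!^{p,q}$ be the image of
$H_c^k(Z_\sigma)$ in $H^k(\bZ)$.

\emph{Step 1: reduction to projective space.}
The logarithmic Gauss map
\[
G=(F_1:\dots:F_{\nu+1}):\bZ\to\PP^\nu
\]
is a morphism with $G^*\cO(1)=\cL|_{\bZ}$. The forms $dt_j/t_j$ trivialize
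$\Omega^1_{\mathbf Q}(\log\partial\mathbf Q)$, so the logarithmic conormal
sequence of $\bZ$ is
\[
0\to\cL^{-1}|_{\bZ}\xrightarrow{(F_1,\dots,F_{\nu+1})}\cO_{\bZ}^{\nu+1}
\to\Omega^1_{\bZ}(\log E)\to0 .
\]
This is the pull-back of the Euler sequence
$0\to\cO(-1)\to\cO^{\nu+1}\to\cQ\to0$. Hence
$\Omega^p_{\bZ}(\log E)=G^*\Lambda^p\cQ$.

The bundle $\cL$ is nef and big. For $l\ge1$, the sheaf
$\cL^l(-\partial\mathbf Q)$ has $I_l$ as its space of sections and has no higher
cohomology (\cite[Theorem~9.2.7]{cls} and Serre duality). So for $l\ge2$ its
restriction to $\bZ$ has sections $(I/F_0I)_l$ and no higher cohomology. Taking
$l\gg0$ and using Serre's theorems on $\PP^\nu$, we see that
$R^qG_*\cO_{\bZ}(-E)=0$ for $q>0$, and that $G_*\cO_{\bZ}(-E)$ is the sheaf of the
graded $\C[F_1,\dots,F_{\nu+1}]$-module $I/F_0I$. This module is free with basis
$\{a_\mu\}$. By the projection formula,
\begin{equation}\label{e:key}
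\begin{aligned}
\bigoplus_\mu H^q\bigl(\PP^\nu,(\Lambda^p\cQ)(-\deg a_\mu)\bigr)
&\xrightarrow{\ \sim\ }H^q\bigl(\bZ,\Omega_{\bZ}^p(\log E)(-E)\bigr),\\
(\xi_\mu)&\longmapsto\textstyle\sum_\mu a_\mu\,G^*\xi_\mu .
\end{aligned}
\end{equation}

\emph{Step 2: the classes.}
Since $\cQ^\vee=\Omega^1_{\PP^\nu}(1)$ and $\det\cQ=\cO(1)$, we have
\[
(\Lambda^p\cQ)(-l)\cong\Omega_{\PP^\nu}^{\nu-p}(\nu-p+1-l).
\]
Bott's formula \cite[Chapter~I, \S1.1]{oss} says that
$H^j(\PP^\nu,\Omega^j)=\C$ for $0\le j\le\nu$, and that
$H^q(\PP^\nu,\Omega^j(k))=0$ for $q<\nu$ and $k\le j$, unless $q=j$ and $k=0$. For
$0\le r\le\nu$, choose a generator $\eta_r$ of the line
$H^r(\PP^\nu,(\Lambda^{\nu-r}\cQ)(-r-1))$. For $a\in I_{r+1}$, use (H4) to define
\[
\bo(a)=\text{the image of }a\,G^*\eta_r\text{ in }H_!^{\nu-r,r}.
\]
All $a_\mu$ have positive degree, so (\ref{e:key}), Bott's formula and (H4) give
\begin{equation}\label{e:low}
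\text{for }q<\nu:\qquad H_!^{p,q}=
\begin{cases}\bo(I_{q+1})&\text{if }p+q=\nu,\\0&\text{otherwise.}\end{cases}
\end{equation}
By Hodge symmetry, $H_!^{p,\nu}=0$ for $0<p<\nu$ as well. Thus $H_!^k=0$ unless
$k=\nu$ or $k=2\nu$.

\emph{Step 3: the products.}
Let $\xi$ generate
$H^\nu(\PP^\nu,(\Lambda^\nu\cQ)(-\nu-2))=H^\nu(\PP^\nu,\cO(-\nu-1))$. For
$p=q=\nu$, the target of (\ref{e:key}) is $H^\nu(\bZ,\Omega^\nu_{\bZ})$, and only
$a_\mu=\cH$ contributes to the source. So $\cH\,G^*\xi$ is a basis of
$H^{2\nu}(\bZ)$. It follows that $\bZ$ is connected and $Y_\sigma$ is irreducible,
and pull-back identifies $H^{2\nu}(Y_\sigma)=\C y^\nu$ with $H^{2\nu}(\bZ)$.

The wedge product $\Lambda^{\nu-r}\cQ\otimes\Lambda^r\cQ\to\Lambda^\nu\cQ$ is a
perfect pairing. By Serre duality, $\eta_r\eta_{\nu-r}$ is a nonzero multiple of
$\xi$. Moreover, $G^*\xi$ is killed by every $F_j$: for $j=0$ because $F_0$
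vanishes on $\bZ$, and for $j\ge1$ because $F_jG^*\xi$ is pulled back from
$H^\nu(\PP^\nu,\cO(-\nu))=0$. Hence, for $a\in I_{r+1}$ and $b\in I_{\nu-r+1}$,
\[
\bo(a)\bo(b)=\kappa_r\,ab\,G^*\xi=\kappa_r\langle a,b\rangle\,\cH\,G^*\xi,
\]
where $\kappa_r\ne0$ does not depend on $a$ and $b$. After rescaling the $\eta_r$
with $r\le\nu/2$ (by a square root if $r=\nu/2$), we obtain
\begin{equation}\label{e:cup}
\bo(a)\bo(b)=c_r^\sigma\langle a,b\rangle\,y^\nu
\end{equation}
for $r\le\nu/2$. Graded commutativity and (\ref{e:c}) extend this to all $r$. If
$b\in I_{r'+1}$ with $0\le r'\le\nu$ and $r+r'\ne\nu$, both sides of (\ref{e:cup})
vanish, the left one because of its Hodge type.

\emph{Step 4: the lowest weight.}
An ample class of $\mathbf Q$ is a combination of boundary divisors. It restricts
to zero on $Z_\sigma$, and therefore annihilates $H_!^\nu$. So $H_!^\nu$ is a Hodge
substructure of the primitive cohomology of $\bZ$. By the Hodge--Riemann
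relations, the intersection form is nondegenerate on $H_!^\nu$.

In particular, $H_!^{0,\nu}$ is dual to $H_!^{\nu,0}=\bo(I_1)$. By (\ref{e:cup})
and (\ref{e:one}), no nonzero element of $\bo(I_1)$ is orthogonal to
$\bo(I_{\nu+1})$. Hence $H_!^{0,\nu}=\bo(I_{\nu+1})$. Together with (\ref{e:low}),
this shows that $\bo$ maps $I_1\oplus\dots\oplus I_{\nu+1}$ onto $H_!^\nu$. Its
kernel is then the radical of the form (\ref{e:cup}), so it induces an isomorphism
$\cR^\sigma\cong H_!^\nu$. Let $\omega$ be any linear lift of this isomorphism to
$H_c^\nu(Z_\sigma)$. Then (i) holds by (H3), (iii) holds because $\nu\ne2\nu$, and
(iv) is (\ref{e:cup}).

Finally, the kernel of $H^k(\bZ)\to H^k(Z_\sigma)$ is the orthogonal of
$H_!^{2\nu-k}$. It is all of $H^k(\bZ)$ for $k\ne0,\nu$, and it is a complement to
$H_!^\nu$ for $k=\nu$. Since $\bZ$ is connected, (H3) gives (ii).
\end{proof}

\section{The cohomology ring of semiample nondegenerate hypersurfaces.}\label{s:ring}

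We now carry the classes $\omega(a)$ over to $X$. An element of $\C[D]$ and its
class in $H^*(\ps)$ or $H^*(X)$ are denoted by the same letter. Inside a product,
$X$ stands for a fixed linear form $\sum b_kD_k$ representing $\beta$.

\begin{defn}\cite{m3}
Give each $D_k$ the bidegree $(1,1)$. For $\sigma\in\Sigma_X$, let
$U^\sigma\subset\C[D]$ be the ideal generated by the $D_\gamma$ with $\gamma$
lying over $\sigma$. Set
\begin{align*}
A_1(X)&=\C[D]/\{w:\ wX\in P(\Sigma)+SR(\Sigma)\},\\
A_1^\sigma(X)&=U^\sigma/\{u\in U^\sigma:\ uvX^{i(\sigma)}\in P(\Sigma)+SR(\Sigma)
\text{ for all }v\in U^\sigma\}.
\end{align*}
\end{defn}

Let $X^\sigma=\pi^{-1}(Y_\sigma)$. Being $\mathbb Q$-Cartier, $D_k$ has a class in
$H^2(\ps,\ps\setminus D_k)$. A monomial $u\in U^\sigma$ is divisible by some
$D_\gamma$ with $V(\gamma)\subset\pi^{-1}(V(\sigma))$. So the product of the
classes of its factors restricts to a class
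\[
\tilde u\in H^*(X,X\setminus X^\sigma).
\]
We extend $u\mapsto\tilde u$ linearly; it is $\C[D]$-linear and multiplicative.
Choose an open neighborhood $\cN$ of $X^\sigma$ in $X$ which deformation retracts
onto $X^\sigma$, and let $\lambda:\cN\to Y_\sigma$ be the retraction followed by
$\pi$. For $\alpha\in H^*(Y_\sigma)$, define $u\star\alpha\in H^*(X)$ as the image
of
\[
\tilde u\cup\lambda^*\alpha\in H^*(\cN,\cN\setminus X^\sigma)=H^*(X,X\setminus X^\sigma).
\]

\begin{lem}\label{l:star}
Let $u,v\in U^\sigma$, $w\in\C[D]$ and $\alpha,\alpha'\in H^*(Y_\sigma)$.

{\rm(i)} We have
\[
w(u\star\alpha)=(wu)\star\alpha,\qquad
(u\star\alpha)(v\star\alpha')=(uv)\star(\alpha\alpha'),\qquad
u\star y^j=uX^j\quad(j\ge0).
\]

{\rm(ii)} If $\gamma\in\Sigma$ and $D_\gamma\in U^\sigma$, then
$\mult(\gamma)\,D_\gamma\star\alpha={\varphi_\gamma}_!\,\pi_\gamma^*\alpha$, where
$\pi_\gamma:X_\gamma\to Y_\sigma$ is the restriction of $\pi$.

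{\rm(iii)} Let $\tau\in\Sigma_X$ be different from $\sigma$, and let
$u'\in U^\tau$. If $\alpha$ comes from $H_c^*(Z_\sigma)$ and
$\alpha''\in H^*(Y_\tau)$ comes from $H_c^*(Z_\tau)$, then
$(u\star\alpha)(u'\star\alpha'')=0$.
\end{lem}

\begin{proof}
(i) The first two identities hold because $\lambda^*$ is a ring homomorphism and
$\tilde u,\tilde v$ have even degrees. For the third, $\lambda^*y$ and the class of
$X$ agree on $X^\sigma$, hence on $\cN$.

(ii) Cap product with the class with supports of a divisor is intersection with
that divisor \cite[\S19.1]{f}. The divisors $D_k$ with $\rho_k\subset\gamma$
intersect in the cycle $[V(\gamma)]/\mult(\gamma)$, and the Cartier divisor $X$
cuts $V(\gamma)$ transversally. So $\tilde D_\gamma\cap[X]=[X_\gamma]/\mult(\gamma)$
in $H_*(X^\sigma)$. Now cap with $\pi^*\alpha$ and push forward to $X$.

(iii) The class $\alpha$ lifts to $H^*(Y_\sigma,Y_\sigma\setminus C)$ for a compact
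set $C\subset Z_\sigma$. So $u\star\alpha$ lifts to a class with support in
$X^\sigma\cap\lambda^{-1}(C)=\pi^{-1}(C)$. Likewise, $u'\star\alpha''$ has support
in $\pi^{-1}(C')$ for a compact set $C'\subset Z_\tau$. These supports are
disjoint.
\end{proof}

Define a linear map
\[
\Psi:\C[D]\oplus\bigoplus_{\sigma\in\Sigma_X}U^\sigma\otimes\cR^\sigma\to H^*(X),
\qquad\Psi(w)=w,\quad\Psi(u\otimes a)=u\star\omega(a).
\]

\begin{pr}\label{p:span}
{\rm(i)} The map $\Psi$ is surjective.

{\rm(ii)} If $u\in U^\sigma$ has bidegree $(s,s)$ and $a\in\cR^\sigma_{r+1}$, then
$\Psi(u\otimes a)$ has type $(s+i(\sigma)-1-r,\,s+r)$, and
$\int_X\Psi(u\otimes a)=0$.
\end{pr}

\begin{proof}
(i) We show by descending induction on $\dim\gamma$ that the image of $\Psi$
contains ${\varphi_\gamma}_!h$ for all $h\in H^k(X_\gamma)$. The case $\gamma=0$
is the assertion. Let $\gamma$ lie over $\sigma$. We may assume that
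$i(\sigma)\ge1$, since otherwise $X_\gamma$ is empty. By purity, $h|_{Z_\gamma}$
lies in $W_kH^k(Z_\gamma)$. This space equals $W_kH^k(Z_\sigma)$, by
(\ref{e:str}), (H3) and the K\"unneth formula, because $H^l((\C^*)^j)$ has weight
$2l$. By Proposition~\ref{p:face}(ii), there are $c\in\C$ and $a\in\cR^\sigma$
such that $h'=h-\pi_\gamma^*(c+\omega(a))$ vanishes on $Z_\gamma$.
Lemma~\ref{l:star} gives
\[
{\varphi_\gamma}_!h=\mult(\gamma)\,\Psi(cD_\gamma+D_\gamma\otimes a)+{\varphi_\gamma}_!h' .
\]
The last term is in the image of $\Psi$ by Lemma~\ref{l:gys} and the induction
hypothesis.

(ii) We may assume that $u=wD_\gamma$ with $\gamma$ lying over $\sigma$. Then
\[
\mult(\gamma)\,\Psi(u\otimes a)={\varphi_\gamma}_!\bigl(w|_{X_\gamma}\cdot\pi_\gamma^*\omega(a)\bigr).
\]
For $\nu=i(\sigma)-1$, the map $H_c^\nu(Z_\sigma)\to H^\nu(X_\gamma)$ has a pure
target, so it factors through $\gr_\nu^W$. The type is therefore given by
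Proposition~\ref{p:face}(i) and (H1).

The displayed class depends only on the restriction of $w$ to $V(\gamma)$. The
cohomology of $V(\gamma)$ is spanned by the restrictions of the monomials
$D_\delta/D_\gamma$ with $\gamma\subset\delta\in\Sigma$. So for the integral we may
take $u=D_\delta$, and by Lemma~\ref{l:star}(ii) we must show that
$\int_{X_\delta}\pi_\delta^*\omega(a)=0$. If $\delta$ does not lie over $\sigma$,
then $X_\delta$ maps into $Y_\sigma\setminus Z_\sigma$, where $\omega(a)$
restricts to zero. If it does, then ${\pi_\delta}_*[X_\delta]$ is $[Y_\sigma]$ or
$0$ by (\ref{e:str}), and Proposition~\ref{p:face}(iii) applies.
\end{proof}

We can now prove \cite[Theorem~2.11]{m3}. For $0\le r\le i(\sigma)-1$ take
\begin{equation}\label{e:const}
c_r^\sigma=-(-2\pi\sqrt{-1})^{i(\sigma)-1}\,
\frac{(-1)^{(i(\sigma)-1)(i(\sigma)+2r+2)/2}}{r!\,(i(\sigma)-r-1)!}.
\end{equation}
These constants satisfy (\ref{e:c}): with $\nu=i(\sigma)-1$, replacing $r$ by
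$\nu-r$ changes the exponent of $-1$ by $\nu(\nu-2r)$. Note that $c_0^\sigma=-1$
if $i(\sigma)=1$.

\begin{thm}\label{t:main}
Let $X$ be an $i$-semiample nondegenerate hypersurface, with equation
$f\in S_\beta$, in a complete simplicial toric variety $\ps$. Then $\Psi$ induces
isomorphisms
\[
H^{p,q}(X)\cong A_1(X)_{p,q}\oplus\bigoplus_{\sigma\in\Sigma_X}
A_1^\sigma(X)_{s,s}\otimes R_1^\sigma(f)_{(q-s+1)\beta-\beta_0+\beta_1^\sigma},
\]
where $s=(p+q-i+\dim\sigma+1)/2$, and a summand is zero if $s$ is not an integer.
Their sum is a ring isomorphism for the following product. Let $w,w'\in A_1(X)$,
$u,v\in A_1^\sigma(X)$, $g\in R_1^\sigma(f)_{(r+1)\beta-\beta_0+\beta_1^\sigma}$
and $h\in R_1^\sigma(f)_{t\beta-\beta_0+\beta_1^\sigma}$. Then:\\
{\rm(a)} $w\cdot w'=ww'$;\\
{\rm(b)} $w\cdot(u\otimes g)=(wu)\otimes g$;\\
{\rm(c)} $(u\otimes g)\cdot(v\otimes h)=c_r^\sigma\res^\sigma(gh)X^{i(\sigma)-1}uv$
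if $\dim\sigma<i-1$, which is zero unless $r+t=i(\sigma)$;\\
{\rm(d)} $(u\otimes g)\cdot(v\otimes h)=-\res^\sigma(gh)uv+(uv)\otimes p_\sigma(gh)$
if $\dim\sigma=i-1$;\\
{\rm(e)} the summands of two distinct cones of $\Sigma_X$ have product zero.
\end{thm}

\begin{proof}
The images under $\Psi$ multiply according to (a)--(e). Indeed, (a) is clear,
(b)--(d) are Lemma~\ref{l:star}(i) combined with Proposition~\ref{p:face}(iv), and
(e) is Lemma~\ref{l:star}(iii). By Proposition~\ref{p:span}, the map $\Psi$ is
surjective and respects the stated bigrading. It remains to find its kernel.

By surjectivity and Poincar\'e duality, the kernel is the radical of the form
$(z,z')\mapsto\int_X\Psi(z)\Psi(z')$. The summands of the source of $\Psi$ are
mutually orthogonal for this form, by (b), (e) and Proposition~\ref{p:span}(ii).
So the kernel is the sum of their radicals. On $\C[D]$ the form is
$\int_{\ps}ww'X$. On $U^\sigma\otimes\cR^\sigma$, by (c), (d) and
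Proposition~\ref{p:span}(ii), it is
\[
(u\otimes g,\,v\otimes h)\mapsto
\Bigl(\int_{\ps}uvX^{i(\sigma)}\Bigr)\cdot c_r^\sigma\res^\sigma(gh).
\]
The second factor is a nondegenerate form on $\cR^\sigma$. Hence the radical of
this summand is $K^\sigma\otimes\cR^\sigma$, where $K^\sigma\subset U^\sigma$ is
the radical of the first factor.

Now apply Poincar\'e duality on $\ps$. The radical in $\C[D]$ consists of the $w$
with $wX=0$ in $H^*(\ps)$. Since $U^\sigma$ is an ideal, $K^\sigma$ consists of
the $u$ with $uvX^{i(\sigma)}=0$ in $H^*(\ps)$ for all $v\in U^\sigma$. The
quotients by these radicals are $A_1(X)$ and $A_1^\sigma(X)$.
\end{proof}

\begin{rem}\label{r:mis}
The statement differs from the one printed in \cite{m3} in two places. First,
$\dim\sigma$ appears there with a minus sign in the formula for $s$. The plus sign
is the one in \cite[Proposition~2.8]{m3} and in the restatement in
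\cite[Section~4]{bm}. Second, the exponent of $-1$ in (\ref{e:const}) is printed
there without the division by $2$. It is then always even, and (c) would make the
cup product on $H^1$ of a plane cubic symmetric. The halved exponent gives the
sign in \cite[Theorem~3.5]{m1}, from which the constant is derived. Our proof
works for all constants satisfying (\ref{e:c}), which is the condition of graded
commutativity.
\end{rem}

\begin{rem}
The summand $A_1(X)$ is the image of $H^*(\ps)$, and the sum over $\sigma$ is its
orthogonal complement. This complement is the kernel of the Gysin map
$H^*(X)\to H^{*+2}(\ps)$, that is, the image of the residue map from
$H^{*+1}(\ps\setminus X)$. Thus the splitting into toric and residue parts and the
description of the toric part in \cite[Section~5]{m2}, which \cite{m3} takes as
inputs, also follow from the proof above.
\end{rem}

\end{document}
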